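\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sS}{{\mathcal{S}\mathcal{S}}}
\newcommand{\Sg}{\bm{\Sigma}}
\newcommand{\Ps}{\bm{\Psi}}
\newcommand{\Ph}{\bm{\Phi}}
\newcommand{\La}{\bm{\Lambda}}
\newcommand{\Qh}{\hat{\bm{Q}}}
\newcommand{\Qc}{\check{\bm{Q}}}
\newcommand{\Hb}{\bar{\bm{H}}}
\newcommand{\xN}{\xi_{\rm N}}
\newcommand{\xL}{\xi_{\rm L}}
\newcommand{\pf}{\emph{Proof:} }
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}
\title{Two-Timescale RIS-Aided Massive MIMO with Imperfect CSI: Capacity Region, Phase Shift Design and Optimal Power Scaling}
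\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the capacity of the massive multiple-input multiple-output (MIMO) uplink aided by a reconfigurable intelligent surface (RIS) whose phase shifts depend only on statistical channel state information (CSI). For this system, Zhi \emph{et al.} derived a rate lower bound for maximal ratio combining, which saturates in the number $M$ of antennas. We determine the capacity region of their pilot-aided protocol to within 10 bits per user, for all system sizes, powers, Rician factors and RIS correlation matrices. The gap vanishes when the pilot length is large compared with the number $K$ of users. Without any protocol restriction, we determine the capacity region up to a constant gap and the pilot overhead factor. For an uncorrelated RIS with $N$ elements, we give a closed form with an error bound, and we optimize it over the phase shifts to within an absolute constant. With Rician fading on both hops, the optimal minimum user rate grows as $\log(MN^{1+1/K})$, apart from the overhead factor. The transmit power can be reduced as $1/(MN^2)$, and no scheme allows a faster reduction. Under white electromagnetic interference (EMI), the rate law becomes $\log(\min\{M,N\}^{1-1/K}N^{1/K})$.
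\end{abstract}

\begin{IEEEkeywords}
Reconfigurable intelligent surface, massive MIMO, two-timescale design, capacity region, channel estimation, power scaling law, electromagnetic interference.
\end{IEEEkeywords}

\section{Introduction}
An RIS adds many controllable paths between the users and a base station (BS), but estimating these paths one by one is expensive. A two-timescale system therefore chooses the phase shifts from statistical CSI, and the BS estimates only the aggregated $M\times K$ channel.

Zhi \emph{et al.} \cite{zhi} analyzed this system with Rician fading on both RIS hops. Their main result \cite[Theorem 2]{zhi} is a closed-form lower bound on the rate of maximal ratio combining (MRC) with linear channel estimates. They derived power scaling laws from it, and extended it to spatial correlation and EMI. The bound stays finite as $M\to\infty$ \cite[Remark 2]{zhi}.

Stronger linear receivers were studied in \cite{demir,zfperfect,zf}. The closest result is \cite{zf}, which treats zero-forcing with imperfect CSI and purely line-of-sight (LoS) user--RIS links. It obtains a rate of order $\log(MN)$ for every user, the order $\log(MN^2)$ for one user to which the RIS is aligned, and the power scaling law $1/N$. A capacity region was characterized in \cite{zhang} for two users, one receive antenna and perfect CSI. For a single link, \cite{emi} showed that EMI reduces the growth of the signal-to-noise ratio from $N^2$ to $N$.

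Three questions remain. Firstly, the massive MIMO results above concern particular receivers, so they do not say what is impossible. Secondly, with fading on both hops the users' channels are dependent and non-Gaussian, and the optimal channel estimator is not explicit. Thirdly, the phase shifts are designed by local algorithms with no guarantee on the distance to the optimum. Our contributions are as follows.
\begin{itemize}
\item We determine the capacity region of the protocol of \cite{zhi} to within a constant gap, with no assumption on $M$, $N$, $K$ or the channel parameters (Theorem~\ref{t1}). We also bound the capacity region over all signaling schemes (Theorem~\ref{t2}).
\item We derive a closed form (Theorem~\ref{t3}) and the optimal rate and power scaling laws. The multi-user laws with imperfect CSI in \cite[Table II]{zhi} cannot be improved, and the entry left blank there is $1/N^2$.
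\item We find the optimal scaling laws under white EMI (Theorem~\ref{t4}). In \cite[Corollary 11]{zhi} it was shown only that the EMI-free laws can fail.
\item We optimize the closed-form region over the phase shifts to within an absolute constant per user (Theorem~\ref{t5}).
\end{itemize}
Our constants are not optimized. At moderate rates, the bounds of \cite{zhi,zf} can be numerically larger than our inner bound.

Sections~\ref{s2} and \ref{s3} describe the model and the channel estimator. Section~\ref{s4} analyzes the capacity, Section~\ref{s5} adds EMI, and Section~\ref{s6} designs the phase shifts. Section~\ref{s7} concludes.

\emph{Notations}: Logarithms are to base 2, and $\|\cdot\|$, $\|\cdot\|_F$ are the spectral and Frobenius norms. A \emph{standard} matrix has independent $\CN(0,1)$ entries. The covariance of a zero-mean row vector $\bm v$ is $\E\,\bm v^H\bm v$. The symbol $\cS$ denotes a nonempty set of users, $n=|\cS|$, and $R(\cS)=\sum_{k\in\cS}R_k$. The subscript $\cS$ selects the columns of a channel matrix or the rows of an input matrix, and $\sS$ selects a principal submatrix.

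\section{System Model}\label{s2}
\subsection{Channel Model}
We use the model of \cite{zhi}, normalized by the transmit power $p$ and the noise power $\sigma^2$. In a coherence interval of $\tau_c$ symbols, the BS receives $\bm Y=\bm Q\bm X+\bm N$. Here $\bm N$ is standard, each user has average power at most one, and
\begin{equation}
\bm Q=\big(\sqrt\delta\,\bm a_M\bm a_N^H+\tilde{\bm H}_2\bm R_{ris}^{1/2}\big)\Ph\bm H+\tilde{\bm D}\bm\Gamma^{1/2},\qquad
\bm H=\Hb+\tilde{\bm H}\bm\Upsilon^{1/2}.
\end{equation}
The matrices $\tilde{\bm H}_2,\tilde{\bm D},\tilde{\bm H}$ are standard and independent. They change independently from one interval to the next, and only their statistics are known. The fixed diagonal unitary matrix $\Ph$ contains the phase shifts, $\bm R_{ris}\succeq\bm 0$ is the RIS correlation matrix, and $\bm a_M,\bm a_N$ are array responses with unit-modulus entries. Further,
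\[
\bm\Gamma=\frac p{\sigma^2}\operatorname{diag}(\gamma_k),\qquad
\bm\Upsilon=\operatorname{diag}(c_k),\qquad
c_k=\frac{p\beta\alpha_k}{\sigma^2(\delta+1)(\varepsilon_k+1)},
\]
where $\alpha_k,\beta,\gamma_k>0$ are path losses and $\delta,\varepsilon_k$ are Rician factors. The $k$-th column of $\Hb$ is $\sqrt{c_k\varepsilon_k}\,\bar{\bm h}_k$, where $\bar{\bm h}_k$ is a unit-modulus plane wave on the $\sqrt N\times\sqrt N$ grid of the RIS.

Given $\bm H$, the matrix $\bm Q-\bm a_M\bm g$ has independent zero-mean Gaussian rows of covariance $\Sg$, where
\begin{equation}
\bm g=\sqrt\delta\,\bm a_N^H\Ph\bm H,\qquad \Sg=\bm H^H\Ph^H\bm R_{ris}\Ph\bm H+\bm\Gamma .
\end{equation}
Theorems~\ref{t1} and \ref{t2} use only this property, so they hold for any law of $\bm H$ with finite second moments.

\subsection{Capacity Regions}
Let $\mathcal C$ be the capacity region of this multiple-access channel, in bits per symbol, with no restriction on the signaling or the receiver.

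In the protocol of \cite{zhi}, the users send orthogonal pilots of length $\tau$, where $K\le\tau<\tau_c$. The BS processes each data vector $\bm y=\bm Q\bm x+\bm n$ together with the received pilots $\bm Y_p$. Let $\mathcal C_p$ be $\tau^o=1-\tau/\tau_c$ times the capacity region of the memoryless channel $\bm x\mapsto(\bm Y_p,\bm y)$ with $\E|x_k|^2\le1$. This region allows any estimator, detector and code, and it contains the rates of \cite[Theorem 2]{zhi}. By coding separately on each data position, $\mathcal C_p\subseteq\mathcal C$.

For a nondecreasing set function $F$ and $c\ge0$, define
\begin{align*}
\cR_c[F]&=\{\bm R\ge\bm 0:\ R(\cS)\le F(\cS)+c|\cS|\text{ for all }\cS\},\\
\cR_{-c}[F]&=\{((R_k-c)_+)_k:\ \bm R\in\cR_0[F]\}.
\end{align*}
Both regions are within $c$ bits per user of $\cR_0[F]$.

\section{Channel Estimation}\label{s3}
Consider pilots $\bm X_p$ with Gram matrix $\bm P=\bm X_p\bm X_p^H\succ\bm0$. The protocol of \cite{zhi} has $\bm P=\tau\bm I$. A sufficient statistic is $\bm Z=\bm Y_p\bm X_p^H\bm P^{-1}$, which equals $\bm Q$ plus Gaussian rows of covariance $\bm P^{-1}$. Define
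\begin{equation}
\La=\Sg+\bm P^{-1},\qquad \Ps=\Sg\La^{-1}\Sg,\qquad \bm C=\Sg-\Ps=\Sg\La^{-1}\bm P^{-1}.
\end{equation}
We can write $\bm Z=\bm a_M\bm g+\bm W\La^{1/2}$, with $\bm W$ standard and independent of $\bm H$. A receiver that knew $\bm H$ would use the estimate
\begin{equation}\label{genie}
\Qh=\E[\bm Q\,|\,\bm Z,\bm H]=\bm a_M\bm g+\bm W\La^{-1/2}\Sg=\bm Z-\bm W\La^{-1/2}\bm P^{-1}.
\end{equation}
Given $\bm H$, the rows of $\Qh-\bm a_M\bm g$ have covariance $\Ps$. Given $(\bm Z,\bm H)$, the error $\bm Q-\Qh$ has independent zero-mean Gaussian rows of covariance $\bm C=(\Sg^{-1}+\bm P)^{-1}$. Since $\bm P^{-1}\preceq\La$,
\begin{equation}\label{Cb}
\bm C\preceq\Sg,\qquad \bm C\preceq\bm P^{-1},\qquad \bm C\bm P\bm C=\Sg\La^{-1}\bm P^{-1}\La^{-1}\Sg\preceq\Ps .
\end{equation}

The BS does not know $\bm H$. It can nevertheless imitate $\Qh$ by applying the empirical Bayes estimator of Efron and Morris \cite{em} to the directions orthogonal to $\bm a_M$.

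\begin{lem}\label{lest}
Let $\bm P\succeq s^{-1}\bm I$, $\bm\Pi=\bm I-\bm a_M\bm a_M^H/M$ and $a=(M-1-K)_+$. Set $\Qc=\bm Z-a\bm\Pi\bm Z(\bm Z^H\bm\Pi\bm Z)^{-1}\bm P^{-1}$, with $\Qc=\bm Z$ if $a=0$. Then
\[
\E\|\Qc-\Qh\|^2\le18sK,\qquad \E(\Qc-\Qh)^H(\Qc-\Qh)\preceq(K+1)s\bm I .
\]
\end{lem}
\pf See Appendix~\ref{aB}.\done

Neither bound grows with $M$ or depends on the law of $\bm H$.

\section{Analysis of the Capacity Region}\label{s4}
\subsection{Derivation of the Region}
The capacity is governed by the function
\begin{equation}
F(\cS;\bm P)=\E\log\det\big(\bm I+\Qh_\cS^H\Qh_\cS\big).
\end{equation}

\begin{thm}\label{t1}
Let $F=F(\cdot\,;\tau\bm I)$ and $r=K/\tau$. For all system parameters and all $\Ph$,
\[
\tau^o\,\cR_{-c_{\rm in}}[F]\ \subseteq\ \mathcal C_p\ \subseteq\ \tau^o\,\cR_{c_{\rm out}}[F],
\]
where
\begin{align*}
c_{\rm in}&=\log\big((1+19r)(1+2r)\big)<6,\\
c_{\rm out}&=\log\big((1+r)(1+2r^{1/3})\big)+\tfrac34r^{1/3}\log e<4 .
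\end{align*}
\end{thm}
\pf See Appendices~\ref{aB} and \ref{aC}.\done

Both constants tend to zero with $K/\tau$, uniformly in all other parameters. This includes powers so low that the channel estimates remain poor. The next theorem removes the protocol restriction.

\begin{thm}\label{t2}
Let $\mathcal G$ be the set of matrices $\bm P\succeq(\tau_c/4)\bm I$ whose diagonal entries are at most $\tau_c/2$. For all system parameters and all $\Ph$,
\[
\Big(1-\frac K{\tau_c}\Big)\bigcup_{\bm P\in\mathcal G}\cR_{-11}[F(\cdot\,;\bm P)]\ \subseteq\ \mathcal C\ \subseteq\ \bigcup_{\bm P\in\mathcal G}\cR_{7}[F(\cdot\,;\bm P)].
\]
\end{thm}
\pf See Appendices~\ref{aB} and \ref{aC}.\done

Thus blind or data-aided schemes gain at most a constant and the pilot overhead factor over well-chosen pilots.

\subsection{Closed-Form Expression}
Let $\bm P=\tau\bm I$, $\bar\Sg=\E\Sg$, $\bar\La=\bar\Sg+\bm I/\tau$ and $\bar\Ps=\bar\Sg\bar\La^{-1}\bar\Sg$. With $\bm A=\bm I+M\bar\Ps$ and $\bm L=M\,\E\,\bm g^H\bm g$, define
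\begin{equation}\label{Fbar}
\bar F(\cS)=\log\det\bm A_\sS+\log\big(1+\Tr(\bm A_\sS^{-1}\bm L_\sS)\big).
\end{equation}
For $\bm R_{ris}=\bm I$, these matrices follow from
\begin{equation}\label{moments}
\bar\Sg=\Hb^H\Hb+N\bm\Upsilon+\bm\Gamma,\qquad
\bm L=M\delta\big(\Hb^H\Ph^H\bm a_N\bm a_N^H\Ph\Hb+N\bm\Upsilon\big).
\end{equation}
Let $\kappa$ be the condition number of $\bar\Sg\bar\La^{-1}$. It is at most the condition number of $\bar\Sg$, and at most $1+1/(\tau\lambda_{\min}(\bar\Sg))$.

\begin{thm}\label{t3}
Let $M>K$, $N\ge3K$ and $\bm R_{ris}=\bm I$. There is an absolute constant $c_0$ such that
\[
|F(\cS;\tau\bm I)-\bar F(\cS)|\le1+n\log\frac M{M-K}+6n\log\Big(1+c_0\sqrt{\kappa K/N}\Big).
\]
If the user--RIS links are purely LoS ($\bm\Upsilon=\bm0$), then $0\le\bar F(\cS)-F(\cS;\tau\bm I)\le n\log\frac M{M-K}$ for $M>K$, every $N$ and every $\bm R_{ris}$.
\end{thm}
\pf See Appendix~\ref{aD}.\done

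\begin{remark}
The dependence on $\kappa$ is real, because a weak user can profit from the pilot of a strong user. Take $K=2$ and $\delta=\varepsilon_k=0$, let $\alpha_1$ and $\gamma_1$ be proportional to $M^{-1/2}$, and fix everything else. Then $\bar F(\{1\})=O(1)$ and $\kappa=\Theta(\sqrt M)$. The Cauchy--Schwarz inequality gives $\Psi_{11}\ge|\Sigma_{12}|^2/\Lambda_{22}$, which is $M^{-1/2}$ times a fixed random variable with integrable logarithm. Hence \eqref{jensen} below yields $F(\{1\};\tau\bm I)\ge\log\kappa-O(1)$.
\end{remark}

\subsection{Power Scaling Laws}
Here and in Section~\ref{s5}, let $\bm R_{ris}=\bm I$. Only $M$, $N$ and $p$ vary, and $O(1)$ terms may depend on the other parameters, but not on $\Ph$ or the array responses. The Rician factors are finite, and the $\varepsilon_k$ are either all positive or all zero. Let $R_p^\star$ and $R^\star$ be the suprema over $\Ph$ of the largest minimum user rate in $\mathcal C_p$ and in $\mathcal C$. With the effective non-LoS and LoS signal-to-noise ratios $\xN$ and $\xL$ of Table~\ref{tab}, put
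\begin{equation}
\varrho=\frac{K-1}K\log(1+\xN)+\frac1K\log(1+\xN+\xL).
\end{equation}

\begin{table}[t]
\centering
\caption{Optimal scaling laws for (RIS--BS channel, user--RIS channels).}\label{tab}
\begin{tabular}{c|c|c|c|c}\hline
\multicolumn{2}{c|}{}&(Rician, Rician)&(Rician, Rayleigh)&(Rayleigh, either)\\\hline
&$\xN$&\multicolumn{3}{c}{$M(pN)^2/(1+pN)$}\\\cline{2-5}
No EMI&$\xL$&$pMN^2$&$pMN$&$0$\\\cline{2-5}
&$p_0$&$1/(MN^2)$&$1/(MN)$&$1/(\sqrt M N)$\\\hline
&$\xN$&\multicolumn{3}{c}{$\min\{M,N\}\,p^2$}\\\cline{2-5}
White EMI&$\xL$&$pN$&$0$&$0$\\\cline{2-5}
&$p_0$&$1/N$&$1/\sqrt{\min\{M,N\}}$&$1/\sqrt{\min\{M,N\}}$\\\hline
\end{tabular}
\end{table}

\begin{corollary}\label{c1}
Uniformly over $M>K$, $N\ge3K$ and $p>0$, we have $R_p^\star=\tau^o\varrho+O(1)$.
\end{corollary}
\pf By \eqref{moments}, all eigenvalues of $\bar\Sg$ are $\Theta(pN)$. Hence $\kappa=O(1)$, and all eigenvalues of $\bm A$ are $\Theta(1+\xN)$. The entry $L_{kk}=M\delta c_k(\varepsilon_k|\bm a_N^H\Ph\bar{\bm h}_k|^2+N)$ is $O(\xL)$ for every $\Ph$. Lemma~\ref{lplank} in Appendix~\ref{aA} gives a $\Ph$ with
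\begin{equation}\label{allbeams}
|\bm a_N^H\Ph\bar{\bm h}_k|\ge N/(4K)\quad\text{for all }k,
\end{equation}
and then $L_{kk}=\Theta(\xL)$. So $\bar F(\cS)\le n\log(1+\xN)+\log(1+\xL/(1+\xN))+O(1)$, with equality for this $\Ph$. The largest minimum rate in $\cR_0[\bar F]$ is $\min_\cS\bar F(\cS)/n$. The main terms divided by $n$ are smallest at $n=K$, where they equal $\varrho$. Now apply Theorems~\ref{t1} and \ref{t3}.\done

At fixed power in the (Rician, Rician) case, this gives $R_p^\star=\tau^o\log(MN^{1+1/K})+O(1)$. The saturation in \cite{zhi} is therefore due to the receiver and the bounding technique, and the rate $\log(MN)$ that \cite{zf} guarantees to all users is not optimal.

\begin{corollary}\label{c2}
Along any sequence of $(M,N,p)$ with $M>K$ and $N\ge3K$, we have $\liminf R^\star>0$ if and only if $\liminf p/p_0>0$, with $p_0$ as in Table~\ref{tab}.
\end{corollary}
\pf The condition on $p$ is equivalent to $\liminf(\xN+\xL)>0$. If it holds, transmit in a fraction $1/\ell$ of the intervals with power $\ell p$. This multiplies $\xN+\xL$ by at least $\ell$. For a large fixed $\ell$, Corollary~\ref{c1} then gives $\liminf R^\star\ge1/\ell$.

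Otherwise, pass to a subsequence on which $pN$, $M(pN)^2$ and $\xL$ tend to zero. Apply Lemma~\ref{lconv} of Appendix~\ref{aC} with $\bm P=K\tau_c\bm I$, $\omega=1$ and $\cS=\{k\}$. Since $\Ps\preceq K\tau_c\Sg^2$, we have $M\E\Tr\Ps=O(Mp^2N^2)\to0$. Also $\E\|\Sg\|\to0$, and $F(\{k\};\bm P)\le\log(1+M\E\Psi_{kk}+L_{kk})\to0$, uniformly in $\Ph$. Hence $\limsup R^\star\le\log(1+\eta)$ on this subsequence, for every $\eta>0$.\done

\section{Extension to Channels with EMI}\label{s5}
As in \cite[Section V]{zhi}, let EMI of power $\sigma_e^2>0$ arrive at the RIS during every pilot and data symbol. We treat spatially white EMI, so that
\[
\bm Y=\bm Q\bm X+(\sqrt\delta\,\bm a_M\bm a_N^H+\tilde{\bm H}_2)\Ph\bm V+\bm N,
\]
where $\bm V$ has independent $\CN(0,\varsigma)$ entries and $\varsigma=\sigma_e^2\beta/(\sigma^2(\delta+1))$.

\begin{thm}\label{t4}
Let $\xN,\xL$ be as in the lower half of Table~\ref{tab}. Uniformly over $M>\tau_c$, $N\ge3\tau_c$ and $p\le1$,
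\[
R_p^\star=\tau^o\varrho+O(1),\qquad R^\star\le\varrho+O(1).
\]
\end{thm}
\pf See Appendix~\ref{aE}.\done

Note that $\varrho$ lies between $\frac1K\log(1+\xN+\xL)$ and $\log(1+\xN+\xL)$. Hence, for large arrays and any fixed target rate above a constant, the least sufficient power is $\Theta(p_0)$. Antennas beyond $M=N$ add only $O(1)$ to $R_p^\star$, even though the direct links are present.

\section{Design of the RIS Phase Shifts}\label{s6}
We return to the EMI-free model with $\bm R_{ris}=\bm I$. The phase shifts enter $\bar F=\bar F_{\Ph}$ only through $\bm L$, and
\[
\bm L\preceq\bm L^\star:=M\delta N(\Hb^H\Hb+\bm\Upsilon).
\]
Let $F^\star$ be given by \eqref{Fbar} with $\bm L^\star$ in place of $\bm L$. This function credits every set of users with the full aperture of the RIS. Nevertheless, one configuration serves all sets at once with only a constant loss.

\begin{thm}\label{t5}
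For all system parameters,
\[
\cR_{-16}[F^\star]\ \subseteq\ \bigcup_{\Ph}\cR_0[\bar F_{\Ph}]\ \subseteq\ \cR_0[F^\star].
\]
\end{thm}
\pf See Appendix~\ref{aF}.\done

Suppose that $M\ge2K$ and $N\ge\max\{3,\kappa\}K$. By Theorems~\ref{t1}, \ref{t3} and \ref{t5}, the union of the regions $\mathcal C_p$ over $\Ph$ is within an absolute constant per user of $\tau^o\cR_0[F^\star]$. In particular, the optimal minimum user rate is
\[
\tau^o\min_\cS F^\star(\cS)/|\cS|
\]
up to a constant that depends on no parameter, not even on $K$. Since $\cR_0[F^\star]$ is convex, taking the convex hull over configurations, as in \cite{zhang}, gains at most a constant.

\section{Conclusion}\label{s7}
We determined the capacity region of pilot-aided two-timescale RIS-aided massive MIMO to within a constant gap. We also obtained a closed form, a near-optimal phase shift design, and the optimal rate and power scaling laws. Two problems remain open. For the unrestricted region $\mathcal C$, our bounds still differ by the factor $1-K/\tau_c$. With EMI, we treated only the minimum user rate for white EMI and an uncorrelated RIS, with a gap that depends on the fixed parameters.

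\appendices
\section{Some Useful Results}\label{aA}
\begin{lem}\label{lW}
Let $\bm W$ be a standard $m\times K$ matrix, $a=(m-K)_+$, and $\bm W_a=\bm W-a\bm W(\bm W^H\bm W)^{-1}$, with $\bm W_a=\bm W$ if $a=0$. Then $\E\bm W_a^H\bm W_a\preceq K\bm I$ and $\E\|\bm W_a\|^2\le17K$.
\end{lem}
\pf For $a\ge1$ we have $\E(\bm W^H\bm W)^{-1}=\bm I/a$, so $\E\bm W_a^H\bm W_a=(m-2a+a)\bm I=K\bm I$. For $a=0$ the expectation is $m\bm I$. Thus $\E\|\bm W_a\|^2\le K^2$, and we may assume $K\ge6$.

Let $a\ge1$ and $V(x)=(x-a)^2/x$. Then $\|\bm W_a\|^2=\max_jV(\lambda_j)$, where the $\lambda_j$ are the eigenvalues of $\bm W^H\bm W$. Their mean counting density is $\sum_{i=0}^{K-1}\phi_i^2$, where $\phi_i\propto x^{a/2}e^{-x/2}L_i^{(a)}(x)$ are the orthonormal Laguerre functions \cite{telatar}. These satisfy \cite[Section 5.1]{szego}
\[
-(x\phi_i')'+\tfrac14V\phi_i=(i+\tfrac12)\phi_i .
\]
We use an Agmon-type estimate. Put $\chi=(1-4K/V)_+$, multiply the equation by $\chi^2\phi_i$, and integrate by parts. Since $\phi_i'(\chi^2\phi_i)'=((\chi\phi_i)')^2-\chi'^2\phi_i^2$ and $4i+2\le4K$,
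\[
\int(V-4K)\chi^2\phi_i^2\,dx\le\int4x\chi'^2\phi_i^2\,dx .
\]
Bernoulli's inequality gives $(V-4K)\chi^2\ge(V-12K)_+$. The identity $xV'^2=V(V+4a)/x$ gives $4x\chi'^2\le4(1+a/K)/x$. Summing over $i$ and using $\E\sum_j1/\lambda_j=K/a$, we get $\E\sum_j(V(\lambda_j)-12K)_+\le4K/a+4$. Hence $\E\|\bm W_a\|^2\le16K+4$.

If $a=0$, embed $\bm W$ in a standard $(K+1)\times K$ matrix and use $x\le(x-1)^2/x+2$. This gives $16K+6\le17K$.\done

\begin{lem}\label{llog}
Let $\psi$ be the digamma function. If $\bm z\sim\CN(\bm\mu,\bm I_m)$, then $\E\ln\|\bm z\|^2\ge\psi(m)+\ln(1+\|\bm\mu\|^2/m)$. Moreover, for nonnegative random variables $t_i$,
\begin{equation}\label{lse}
\E\log\sum\nolimits_it_i\ge\log\sum\nolimits_i2^{\E\log t_i}.
\end{equation}
Consequently, $\E\log(1+\|\bm z\|^2)\ge\log(1+\E\|\bm z\|^2)-1$ whenever $\bm z$ is a constant vector plus a circularly symmetric Gaussian vector.
\end{lem}
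\pf These facts are known; cf. \cite{lm,oyman}. The variable $\|\bm z\|^2$ is Gamma distributed with shape $m+J$, where $J$ is Poisson with mean $\theta=\|\bm\mu\|^2$. Thus $\frac d{d\theta}\E\ln\|\bm z\|^2=\E\frac1{m+J}\ge\frac1{m+\theta}$, and we integrate from $\theta=0$. Inequality \eqref{lse} is the convexity of log-sum-exp. For the last claim, apply the case $m=1$ to each entry and use $\psi(1)>-\ln2$.\done

The next lemma is of plank type. Its proof follows Bang's maximization argument, as used by Nazarov \cite{naz}.

\begin{lem}\label{lplank}
Let $\bm b_i\in\mathbb C^N$ be finitely many vectors, and let $w_i>0$ with $\sum_iw_i\le1$. There is a row vector $\bm u$ with unit-modulus entries such that $|\bm u\bm b_i|\ge w_i\|\bm b_i\|_1/4$ for all $i$.
\end{lem}
\pf For $|z|\le1$ and a uniform phase $\theta$, Parseval's identity for $(1+ze^{j\theta})^{1/2}$ gives $\E|1+ze^{j\theta}|\ge1+|z|^2/4$. Since $\E|x+e^{j\theta}y|$ is symmetric in $|x|$ and $|y|$, we obtain the classical inequality $\E|x+e^{j\theta}y|\ge(|x|^2+|y|^2/2)^{1/2}$ for all $x,y$.

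Discard zero vectors and normalize $\|\bm b_i\|_1=1$. Choose phases that maximize the $\ell_1$ norm of $\bm f=\sum_iw_ie^{j\theta_i}\bm b_i$, and choose $\bm u$ with $\bm u\bm f=\|\bm f\|_1$. Fix $i$ and let $\varphi=\|\bm f-w_ie^{j\theta_i}\bm b_i\|_1\le1-w_i$. By maximality, $\|\bm f\|_1$ is at least its average over $\theta_i$. The scalar inequality and Minkowski's inequality then give
\[
(\varphi^2+w_i^2/2)^{1/2}\le\|\bm f\|_1\le\varphi+w_i|\bm u\bm b_i| .
\]
Hence $w_i|\bm u\bm b_i|\ge(w_i^2/2)/(2\varphi+w_i)\ge w_i^2/4$.\done

The last lemma is a crude form of known inequalities for sparse exponential sums; cf. \cite{ckps}.

\begin{lem}\label{lflat}
If $\bm b$ is a linear combination of $n$ plane waves on the $\sqrt N\times\sqrt N$ grid, then $\|\bm b\|_1\ge\sqrt N\|\bm b\|_2/(4n^22^n)$.
\end{lem}
\pf Let $|b|$ be maximal at $t\in\{0,\dots,\sqrt N-1\}^2$. After reflections, both coordinates of $t$ are at most $(\sqrt N-1)/2$. Let $d\in\{0,\dots,\lfloor(\sqrt N-1)/(2n)\rfloor\}^2$. The sequence $b(t+id)$, $0\le i\le n$, satisfies a linear recurrence with $n$ unit-modulus roots. Hence $|b(t)|\le\sum_{i=1}^n\binom ni|b(t+id)|$. There are at least $N/(4n^2)$ choices of $d$, and $d\mapsto t+id$ is injective for $i\ge1$. Summing over $d$ gives $N\|\bm b\|_\infty/(4n^2)\le2^n\|\bm b\|_1$. Finally, $\|\bm b\|_2\le\sqrt N\|\bm b\|_\infty$.\done

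\section{Proof of Lemma~\ref{lest} and of the Inner Bounds}\label{aB}
Rotate the receive space so that $\bm a_M=\sqrt M\bm e_1$. Split $\bm W$ in \eqref{genie} into its first row $\bm w$ and the remaining block $\bm W'$. The last $M-1$ rows of $\bm Z$ equal $\bm W'\La^{1/2}$. Therefore
\[
\Qc-\Qh=\begin{bmatrix}\bm w\\ \bm W'_a\end{bmatrix}\La^{-1/2}\bm P^{-1}.
\]
The two factors are independent, and $\bm P^{-1}\La^{-1}\bm P^{-1}\preceq\bm P^{-1}\preceq s\bm I$. Lemma~\ref{lest} now follows from Lemma~\ref{lW}.

For the inner bounds, put $r=sK$ and $\bm Q^\circ=\E[\bm Q|\bm Z]=\E[\Qh|\bm Z]$. Take $\bm x\sim\CN(\bm0,\bm I)$ and write $\bm y=\bm Q^\circ\bm x+\bm e$. Given $\bm Z$, the vector $\bm e$ is uncorrelated with $\bm x$. The conditional mean minimizes the error covariance matrix, and $\Qc$ is a function of $\bm Z$. So
\[
\E[\bm e\bm e^H|\bm Z]\preceq\bm I+\E[(\bm Q-\Qc)(\bm Q-\Qc)^H|\bm Z]\preceq\nu\bm I,\qquad
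\nu=1+r+\E[\|\Qc-\Qh\|^2|\bm Z].
\]
In the last step we conditioned on $\bm H$ and used $\Tr\bm C\le r$. Lemma~\ref{lest} gives $\E\nu\le1+19r$. Bound the conditional entropy of $\bm x_\cS$ by that of a Gaussian vector with the linear minimum mean square error covariance, as in \cite{hh}. This yields
\begin{align}
I(\bm x_\cS;\bm y|\bm x_{\cS^c},\bm Z)&\ge\E\log\det\big(\bm I+\bm Q_\cS^{\circ H}\bm Q^\circ_\cS/\nu\big)\notag\\
&\ge\E\log\det\big(\bm I+\bm Q_\cS^{\circ H}\bm Q^\circ_\cS\big)-n\log(1+19r).\label{in1}
\end{align}
Next, let $\bm K=\E[(\Qh_\cS-\bm Q^\circ_\cS)^H(\Qh_\cS-\bm Q^\circ_\cS)|\bm Z]$. By the same minimality and Lemma~\ref{lest}, $\E\bm K\preceq2r\bm I$. Jensen's inequality, first given $\bm Z$ and then for $\bm K$, shows that
\begin{align}
F(\cS;\bm P)&\le\E\log\det\big(\bm I+\bm Q_\cS^{\circ H}\bm Q^\circ_\cS+\bm K\big)\notag\\
&\le\E\log\det\big(\bm I+\bm Q_\cS^{\circ H}\bm Q^\circ_\cS\big)+n\log(1+2r).\label{in2}
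\end{align}
Thus $I_\cS:=I(\bm x_\cS;\bm y|\bm x_{\cS^c},\bm Z)\ge F(\cS;\bm P)-nc$, with $c=\log((1+19r)(1+2r))$.

Let $\bm R\in\cR_0[F]$ and $\cS'=\{k\in\cS:R_k>c\}$. Then $\sum_{k\in\cS}(R_k-c)_+\le I_{\cS'}\le I_\cS$. So $\cR_{-c}[F]$ is achievable by the multiple-access coding theorem \cite{ek}. Taking $s=1/\tau$ proves the inner bound of Theorem~\ref{t1}.

For Theorem~\ref{t2}, send the $K$ pilot symbols $\bm X_p=\bm P^{1/2}$, followed by data of power $1/2$. This meets the power constraint and lowers \eqref{in1} by at most $n$. With $s=4/\tau_c$ we have $r\le4$, so the loss per user is at most $1+\log(77\cdot9)<11$.

\section{Proof of the Outer Bounds}\label{aC}
The estimation error carries information about the input through the received energy. We control this information by revealing a noisy copy of the input. We then bound what remains by the divergence from a nearby output law, a device familiar from \cite{yb,lm}.

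\begin{lem}\label{lconv}
Let the rows of $\bm X\in\mathbb C^{K\times T}$ be conditionally independent given $U$, each with mean energy at most $T$. Let $(U,\bm X)$ be independent of the channel and the noises. Let $\bm Z$ be a separate pilot observation with $\bm P\succeq s^{-1}\bm I$, and suppose that $\E\bm X\bm X^H\preceq\omega\bm P$. For every $\eta>0$,
\[
\frac1TI(\bm X_\cS;\bm Y,\bm Z|\bm X_{\cS^c},U)\le F(\cS;\bm P)+n\log\big((1+\mu)(1+\eta)\big)+\vartheta\Big(\frac\omega\eta+\frac{s(T+K)}{2\eta^2}\Big)\log e,
\]
where $\mu=K\min\{s,\E\|\Sg\|\}$ and $\vartheta=\min\{n,M\E\Tr\Ps\}$.
\end{lem}
\pf Reveal $\bm H$ to the receiver and fix $(\bm Z,\bm H)$. Given $\bm X$, the matrix $\bm Y-\Qh\bm X$ has independent Gaussian rows of covariance $\bm B(\bm X)=\bm I+\bm X^H\bm C\bm X$. Subtract $\Qh_{\cS^c}\bm X_{\cS^c}$ from $\bm Y$ and rotate. The result splits into $\bm Y_1$, with $\min\{n,M\}$ rows that contain the signal $\Qh_\cS\bm X_\cS$, and $\bm Y_2$, with $(M-n)_+$ rows of noise.

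Put $\bm J=\bm I+\Qh_\cS^H\Qh_\cS$ and $\bm\Omega=(\eta\bm J)^{-1}$. Let $\bm X'=\bm X+\bm G$, where $\bm G_{\cS^c}=\bm0$ and $\bm G_\cS$ has independent $\CN(\bm0,\bm\Omega)$ columns, independent of $(U,\bm X,\bm Y)$. The mutual information is at most $I_1+I_2$, where
\[
I_1=I(\bm X_\cS;\bm Y_1,\bm X'_\cS|\bm X_{\cS^c},U),\qquad I_2=I(\bm X_\cS;\bm Y_2|\bm Y_1,\bm X',U).
\]

\emph{The term $I_1$.} Stack $\bm Y_1$ and $(\eta\bm J)^{1/2}\bm X_\cS'$. This is a linear observation of $\bm X_\cS$ with Gram matrix $\Qh_\cS^H\Qh_\cS+\eta\bm J=(1+\eta)\bm J-\bm I$. Given $\bm X$, its noise is zero-mean Gaussian with covariance at least $\bm I$. Averaged over the columns, the noise covariance is $\bm I$ in the second block, and at most $(1+K\|\bm C\|)\bm I$ in the first. The averaged column covariance of $\bm X_\cS-\E[\bm X_\cS|U]$ is diagonal and at most $\bm I$. The Gaussian maximum-entropy bound therefore gives
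\[
I_1/T\le n\log(1+K\|\bm C\|)+\log\det\big((1+\eta)\bm J\big).
\]
By \eqref{Cb} and Jensen's inequality, the mean of the right side is at most $F(\cS;\bm P)+n\log((1+\mu)(1+\eta))$.

\emph{The term $I_2$.} This term vanishes unless $M>n$. Given $\bm X$, the block $\bm Y_2$ is independent of $(\bm Y_1,\bm X',U)$. So $I_2$ is at most the mean divergence of its law from the Gaussian law with row covariance $\bm B(\bm X')$. For one row, this is the Bregman divergence of $-\ln\det$, whose Hessian is at most the identity on $\{\bm B\succeq\bm I\}$. Hence, in nats,
\[
I_2\le\tfrac12(M-n)\,\E\|\bm X^H\bm C\bm G+\bm G^H\bm C\bm X+\bm G^H\bm C\bm G\|_F^2 .
\]
The cross terms vanish by circular symmetry, and the expectation equals
\[
2T\Tr\big(\bm\Omega[\bm C\,\E(\bm X\bm X^H)\,\bm C]_\sS\big)+T^2\Tr\big((\bm\Omega\bm C_\sS)^2\big)+T\big(\Tr\bm\Omega\bm C_\sS\big)^2 .
\]
By \eqref{Cb}, the first trace is at most $\omega\Tr(\bm\Omega\Ps_\sS)$. Also $\bm\Omega\preceq\bm I/\eta$ and $(\bm C_\sS)^2\preceq[\bm C^2]_\sS\preceq s\Ps_\sS$, so the second trace is at most $(s/\eta)\Tr(\bm\Omega\Ps_\sS)$. The squared trace is at most $n$ times the second trace. Thus
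\[
I_2\le T\Big(\frac\omega\eta+\frac{s(T+n)}{2\eta^2}\Big)(M-n)\Tr(\bm J^{-1}\Ps_\sS).
\]
It remains to show that $(M-n)\E\Tr(\bm J^{-1}\Ps_\sS)\le\vartheta$. The bound $M\E\Tr\Ps$ follows from $\bm J\succeq\bm I$. For the other bound, let $\bm S=\Qh_\cS(\Ps_\sS)^{-1/2}$, which given $\bm H$ is a constant plus a standard matrix. Then $\Tr(\bm J^{-1}\Ps_\sS)\le\Tr(\bm S^H\bm S)^{-1}$. Each diagonal entry of $(\bm S^H\bm S)^{-1}$ is the inverse squared distance of one column from the span of the others. Given the other columns, this squared distance is noncentral chi-square with $M-n+1$ complex degrees of freedom. It stochastically dominates the central variable, so its inverse has mean at most $1/(M-n)$.\done

By the multiple-access converse \cite{ek}, every achievable rate vector satisfies $R(\cS)\le\frac1TI(\bm X_\cS;\bm Y|\bm X_{\cS^c},U)+\epsilon$ for all $\cS$. Here $\epsilon>0$ is arbitrary, $(U,\bm X)$ is an input as in the lemma, and the output includes the received pilots in the case of $\mathcal C_p$.

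For Theorem~\ref{t1}, take $T=1$ and $\bm P=\tau\bm I$. Since $\E\bm x\bm x^H\preceq K\bm I$, we may take $\omega=r$. Also $\mu\le r$ and $s(1+K)/2\le r$. The choice $\eta=2r^{1/3}$ gives a gap of at most $c_{\rm out}$ per user.

For Theorem~\ref{t2}, take $T=\tau_c$. Give the receiver free pilots with $\bm P=(\tau_c\bm I+\E\bm X\bm X^H)/4\in\mathcal G$. Then $\omega=4$, $s=4/\tau_c$, $\mu\le4$ and $s(T+K)/2\le4$. With $\eta=6$, the gap per user is at most $\log35+\frac79\log e<7$.

\section{Proof of Theorem~\ref{t3}}\label{aD}
\subsection{Averaging for Fixed $\bm H$}
We claim that
\begin{equation}\label{jensen}
0\le\E\log\det\big(\bm I+M[\Ps+\bm g^H\bm g]_\sS\big)-F(\cS;\tau\bm I)\le n\log\frac M{M-K}.
\end{equation}
The left inequality is Jensen's. For the right one we use a minor expansion, as in \cite{oyman}. Fix $\bm H$, let $\bm S=\Qh_\cS(\Ps_\sS)^{-1/2}$, and choose a basis in which $\bm D=(\Ps_\sS)^{-1}$ is diagonal. Then
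\[
\det(\bm D+\bm S^H\bm S)=\sum_{\mathcal I\subseteq\cS}\det(\bm S_{\mathcal I}^H\bm S_{\mathcal I})\prod_{k\in\cS\setminus\mathcal I}D_{kk}.
\]
Let $i=|\mathcal I|\ge1$. The mean of $\bm S_{\mathcal I}$ has rank at most one. Let $\theta$ be its squared norm, and rotate it into the first column. By Gram--Schmidt, $\det(\bm S_{\mathcal I}^H\bm S_{\mathcal I})$ is the product of a noncentral chi-square variable with $M$ complex degrees of freedom and of central ones with $M-1,\dots,M-i+1$. Lemma~\ref{llog} and $\psi(m)\ge\ln(m-1)$ give
\[
\E\log\det(\bm S_{\mathcal I}^H\bm S_{\mathcal I})\ge\log\big(M^{i-1}(M+\theta)\big)-i\log\frac M{M-K}.
\]
Since $M^{i-1}(M+\theta)=\det\E\bm S_{\mathcal I}^H\bm S_{\mathcal I}$, inequality \eqref{lse} proves \eqref{jensen}. This also settles the purely LoS case, in which $\bm H$ is deterministic.

\subsection{Comparison of $\Ps$ with $\bar\Ps$}
Let $\bm\Xi=\bar\Sg^{-1/2}\Sg\bar\Sg^{-1/2}$, $1+\zeta=\max\{\|\bm\Xi\|,\|\bm\Xi^{-1}\|\}$ and $\bm E=\bar\Sg\bar\La^{-1}$. Then
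\[
\frac{\bar\La}{1+\zeta}\preceq\La\preceq(1+\zeta)\bar\La,\qquad
\bar\La^{-1/2}\Sg=\big(\bm E^{1/2}\bm\Xi\bm E^{-1/2}\big)\bar\La^{-1/2}\bar\Sg .
\]
The matrix in parentheses and its inverse have norm at most $1+\sqrt\kappa\zeta$. Hence $\chi^{-1}\bar\Ps\preceq\Ps\preceq\chi\bar\Ps$ with $\chi=(1+\sqrt\kappa\zeta)^3$. Put $z=\|\bm\Xi^{1/2}-\bm\Xi^{-1/2}\|=\zeta/\sqrt{1+\zeta}$. Then $\zeta\le z(1+z)$, so $\chi\le(1+\sqrt\kappa z)^6$.

Replacing $\Ps$ by $\bar\Ps$ in \eqref{jensen} thus changes the expectation by at most $6n\log(1+\sqrt\kappa\,\E z)$. After the replacement, the expectation is
\[
\log\det\bm A_\sS+\E\log\big(1+M\bm g_\cS\bm A_\sS^{-1}\bm g_\cS^H\big),
\]
which is within one bit of $\bar F(\cS)$ by Jensen's inequality and Lemma~\ref{llog}. Since $z\le\|\bm\Xi-\bm I\|\,\|\bm\Xi^{-1}\|^{1/2}$, the Cauchy--Schwarz inequality reduces the theorem to
\begin{equation}\label{conc}
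\E\|\bm\Xi-\bm I\|^2=O(K/N),\qquad \E\|\bm\Xi^{-1}\|=O(1),
\end{equation}
with absolute constants.

\subsection{Proof of \eqref{conc}}
Rotate $\mathbb C^N$ so that $\Hb$ is supported on the first $K$ rows. Split $\tilde{\bm H}$ into its first $K$ rows $\bm W_1$ and the remaining rows $\bm W_2$. Since $\|\Hb\bar\Sg^{-1/2}\|\le1$ and $\|\bm\Upsilon^{1/2}\bar\Sg^{-1/2}\|\le N^{-1/2}$,
\[
\|\bm\Xi-\bm I\|\le2\|\bm W_1\|/\sqrt N+\|\tilde{\bm H}^H\tilde{\bm H}-N\bm I\|/N .
\]
Lemma~\ref{lW} gives $\E\|\bm W_1\|^2\le17K$. A real $N\times d$ matrix $\bm G$ with independent $\mathcal N(0,1)$ entries satisfies $\E\|\bm G^T\bm G-N\bm I\|^2=O(Nd+d^2)$ \cite[Theorem 4.6.1]{versh}. Applying this to $\sqrt2\,[\operatorname{Re}\tilde{\bm H},\operatorname{Im}\tilde{\bm H}]$ proves the first estimate.

For the second, let $\bm v\in\mathbb C^K$ and $\bm u=\bm\Upsilon^{1/2}\bm v$, and regard $\Hb\bm v$ as a vector in $\mathbb C^K$. Then
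\begin{align*}
\bm v^H\Sg\bm v&=\bm v^H\bm\Gamma\bm v+\|\Hb\bm v+\bm W_1\bm u\|^2+\|\bm W_2\bm u\|^2,\\
\bm v^H\bar\Sg\bm v&\le\bm v^H\bm\Gamma\bm v+2\|\Hb\bm v+\bm W_1\bm u\|^2+(N+2\|\bm W_1\|^2)\|\bm u\|^2 .
\end{align*}
So $\|\bm\Xi^{-1}\|\le2+(N+2\|\bm W_1\|^2)/\lambda_{\min}(\bm W_2^H\bm W_2)$. Let $a=N-2K\ge\max\{K,N/3\}$. Lemma~\ref{lW} and $a^2/x\le(x-a)^2/x+2a$ give $\E[1/\lambda_{\min}]\le(17K+2a)/a^2\le57/N$. The independence of $\bm W_1$ and $\bm W_2$ completes the proof.

\section{Proof of Theorem~\ref{t4}}\label{aE}
Consider a block of $T\le\tau_c$ symbols. The received block is $\bm Y=\bm a_M\bm w+\bm Y_0$, where $\bm w=\bm g\bm X+\sqrt\delta\,\bm a_N^H\Ph\bm V$. Given $(\bm H,\bm V,\bm X)$, the rows of $\bm Y_0$ are independent zero-mean Gaussian vectors of covariance
\[
\bm\Theta=\bm I+(\bm H\bm X+\bm V)^H(\bm H\bm X+\bm V)+\bm X^H\bm\Gamma\bm X .
\]
Let $\bar{\bm\Theta}(\bm X)=(1+\varsigma N)\bm I+\bm X^H\Sg\bm X$ and $\varpi=N/\sqrt{\min\{M,N\}}$. Let $\hat{\bm\Theta}$ be the sample covariance of $M$ or $M-1$ rows of $\bm Y_0$. Since $p\le1$, we have
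\begin{equation}\label{fluct}
\bm\Theta-\bar{\bm\Theta}(\bm X)=O(\sqrt N),\qquad \hat{\bm\Theta}-\bm\Theta=O(N/\sqrt M).
\end{equation}
Indeed, the first difference consists of $\bm V^H\bm V-\varsigma N\bm I$, $\bm V^H\bm H\bm X$ and the adjoint of the latter. The second has conditional mean square at most $(\Tr\bm\Theta)^2/(M-1)$. The bounds \eqref{fluct} hold in $L^1$ for every admissible input, and in $L^2$ for pilots followed by Gaussian data.

\subsection{Lower Bound}
Choose $\Ph$ as in \eqref{allbeams}, and let $\bm X=[\bm X_p,\bm x]$ with $\bm x\sim\CN(\bm0,\bm I)$. With $\bm\Pi$ as in Lemma~\ref{lest}, the BS computes
\[
\hat\Sg=\frac{\bm Z^H\bm\Pi\bm Z}{M-1}-\frac{1+\varsigma N}\tau\bm I,\qquad
\bm t=\frac{\bm Z^H\bm\Pi\bm y}{M-1},\qquad
\hat{\bm g}=\frac{\bm a_M^H\bm Z}M,\qquad y_1=\frac{\bm a_M^H\bm y}M .
\]
By \eqref{fluct}, $\hat\Sg-\Sg$ and $\bm t-\Sg\bm x$ are $O(\varpi)$ in $L^2$. By direct calculation, $\hat{\bm g}-\bm g$ and $y_1-\bm g\bm x$ are $O(\sqrt N)$ in $L^2$. Define
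\[
\bm o=\begin{bmatrix}\bm t/\varpi\\ y_1/\sqrt N\end{bmatrix},\qquad
\hat{\bm B}=\begin{bmatrix}\hat\Sg/\varpi\\ \hat{\bm g}/\sqrt N\end{bmatrix},\qquad
\bm B=\begin{bmatrix}\Sg/\varpi\\ \bm g/\sqrt N\end{bmatrix}.
\]
Then $\hat{\bm B}-\bm B$ and $\bm e=\bm o-\hat{\bm B}\bm x$ are $O(1)$ in $L^2$.

Let $\bm J=\bm I+\hat{\bm B}_\cS^H\hat{\bm B}_\cS$ and $\hat{\bm x}_\cS=\bm J^{-1}\hat{\bm B}_\cS^H(\bm o-\hat{\bm B}_{\cS^c}\bm x_{\cS^c})$. The vector $\bm J^{1/2}(\bm x_\cS-\hat{\bm x}_\cS)=\bm J^{-1/2}(\bm x_\cS-\hat{\bm B}_\cS^H\bm e)$ has norm at most $\|\bm x_\cS\|+\|\bm e\|$. The maximum-entropy bound thus gives
\[
I(\bm x_\cS;\bm y|\bm x_{\cS^c},\bm Z)\ge\E\log\det\bm J-O(1).
\]
The map $\bm B\mapsto\log\det(\bm I+\bm B^H\bm B)$ is Lipschitz, so we may replace $\hat{\bm B}$ by $\bm B$ at a cost of $O(1)$. Moreover, $\Sg^2/\varpi^2\succeq c\,\xN\|\bm\Xi^{-1}\|^{-2}\bm I$ for a fixed $c>0$, and $\E|g_k|^2/N\ge c\,\xL$. By \eqref{conc} and Lemma~\ref{llog}, the mutual information is at least $n\log(1+\xN)+\log(1+\xL/(1+\xN))-O(1)$. Hence $R_p^\star\ge\tau^o\varrho-O(1)$.

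\subsection{Upper Bound}
For $\mathcal C_p$, take $T=\tau+1$ with $T_d=1$ data column. For $\mathcal C$, take $T=T_d=\tau_c$. It suffices to prove $I(\bm X;\bm Y)\le T_dK\varrho+O(1)$.

Reveal $\bm H$, $\bm w$ and $\bm Y_0$. We may replace $\bm Y_0$ by the sufficient statistic $\bm\Theta^\circ=\hat{\bm\Theta}$ if $M\le N$, and by the more informative $\bm\Theta^\circ=\bm\Theta$ if $M>N$. Form $\bm X'$ by adding independent $\CN(0,1/(1+\xN))$ noise to the data entries of $\bm X$. Then
\begin{equation}\label{three}
I(\bm X;\bm Y)\le I(\bm X;\bm X',\bm w|\bm H)+h(\bm\Theta^\circ|\bm X',\bm H)-h(\bm\Theta^\circ|\bm X,\bm w,\bm H).
\end{equation}
The first term concerns a Gaussian channel with Gram matrix $(1+\xN)\bm I+\bm g^H\bm g/(\delta\varsigma N)$, where the rank-one part is absent if $\delta=0$. The trace of that part has mean $O(1+\xL)$, and the averaged covariance of the data columns is at most $K\bm I$. So the first term is at most $T_dK\varrho+O(1)$.

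Next, $\bar{\bm\Theta}(\bm X)-\bar{\bm\Theta}(\bm X')$ is $O(pN/\sqrt{1+\xN})=O(\varpi)$ in $L^1$. With \eqref{fluct}, this gives $\E\|\bm\Theta^\circ-\bar{\bm\Theta}(\bm X')\|=O(\varpi)$. Hermitian $T\times T$ matrices form a real space of dimension $T^2$, so the second term is at most $T^2\log\varpi+O(1)$.

For the third term, let $\bm{\mathcal W}_m$ be the Gram matrix of a standard $m\times T$ matrix, $m\ge T$. In its Cholesky factor, the $i$-th squared diagonal entry $d_i$ is Gamma with shape $m-i+1$, the off-diagonal entries are $\CN(0,1)$, and all entries are independent. The Jacobian from these coordinates is $\prod_id_i^{T-i}$. Hence
\[
h(\bm{\mathcal W}_m)=\tfrac12T^2\log m+O(1),\qquad \E\log\det\bm{\mathcal W}_m=T\log m+O(1).
\]
Now split $\bm V$ into its parts inside and orthogonal to a $(K+1)$-dimensional subspace that contains $\Ph^H\bm a_N$ and the columns of $\bm H$. This gives $\bm\Theta=\varsigma\bm{\mathcal W}_{N-K-1}+\bm\Theta_1$, where $\bm\Theta_1\succeq\bm0$ and the Wishart matrix is independent of $(\bm X,\bm w,\bm H,\bm\Theta_1)$. If $M>N$, the last entropy in \eqref{three} is therefore at least $T^2\log\sqrt N-O(1)$. If $M\le N$, it is at least
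\[
h(\hat{\bm\Theta}|\bm\Theta)=h(\bm{\mathcal W}_M/M)+T\,\E\log\det\bm\Theta\ge T^2\log(N/\sqrt M)-O(1).
\]
In both cases it is at least $T^2\log\varpi-O(1)$, which completes the proof.

\section{Proof of Theorem~\ref{t5}}\label{aF}
The second inclusion follows from $\bm L\preceq\bm L^\star$. For the first, fix $\bm R\in\cR_0[F^\star]$ and define
\[
x_\cS=1+\Tr(\bm A_\sS^{-1}\bm L^\star_\sS),\qquad y_\cS=1+\Tr(\bm A_\sS^{-1}\bm L_\sS),\qquad d(\cS)=R(\cS)-\log\det\bm A_\sS-16|\cS|,
\]
with $d(\emptyset)=0$. Since $\bar F$ is nondecreasing, it suffices to find $\Ph$ such that $\log y_\cS\ge d(\cS)$ for all $\cS$.

Call a nonempty set \emph{critical} if $d$ is larger on it than on each of its proper subsets. Every set has an empty or critical subset on which $d$ is at least as large. Moreover, $y_\cS\ge1$ is nondecreasing in $\cS$, because $\bm g_\cS\bm A_\sS^{-1}\bm g_\cS^H$ is the maximum of $|\bm g\bm v|^2/(\bm v^H\bm A\bm v)$ over $\bm v$ supported on $\cS$. So we need only consider critical sets. For critical $\cS$, let $\cU=\cU(\cS)$ be the union of all critical sets $\cS'$ with $x_{\cS'}\le x_\cS$, and let $\ell=\ell(\cS)=|\cU|\ge n$.

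\subsection{Critical Sets Have Slack}
We claim that
\begin{equation}\label{slack}
d(\cS)\le\log(e\ell x_\cS)-16\ell .
\end{equation}
List the sets in the union as $\cS_0=\cS,\cS_1,\dots$, and put $\mathcal O_i=\cS_i\cap(\cS_0\cup\dots\cup\cS_{i-1})$. For each $i$, choose $|\cS_i\setminus\mathcal O_i|$ vectors supported on $\cS_i$ that are $\bm A$-orthonormal and $\bm A$-orthogonal to all vectors supported on $\mathcal O_i$. Together they form a block triangular $\ell\times\ell$ matrix $\bm B$. By the Schur complement formula,
\[
|\det\bm B|^{-2}=\prod_i\frac{\det\bm A_{\cS_i\cS_i}}{\det\bm A_{\mathcal O_i\mathcal O_i}} .
\]
The matrix $\bm A'=\bm B^H\bm A_{\cU\cU}\bm B$ has unit diagonal. By the arithmetic--geometric mean inequality, $\det\bm A'\le1$ and the adjugate satisfies $\operatorname{adj}\bm A'\preceq e\bm I$. A column of $\bm B$ chosen at step $i$ contributes at most $x_{\cS_i}-1\le x_\cS-1$ to the trace of $\bm L'=\bm B^H\bm L^\star_{\cU\cU}\bm B$. Hence
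\[
2^{F^\star(\cU)}|\det\bm B|^2=\det\bm A'+\Tr(\bm L'\operatorname{adj}\bm A')\le e\ell x_\cS .
\]
Criticality and $R(\cU)\le F^\star(\cU)$ now give
\[
d(\cS)\le\sum_i\big(d(\cS_i)-d(\mathcal O_i)\big)=R(\cU)+\log|\det\bm B|^2-16\ell\le\log(e\ell x_\cS)-16\ell .
\]

\subsection{Choice of the Phase Shifts}
For each critical $\cS$, choose $\bm v$ supported on $\cS$ with $\bm v^H\bm A\bm v=1$ such that $\bm b_\cS=\Hb\bm v$ has maximal norm. Then $\|\bm b_\cS\|_2^2\ge t_\cS/n$, where $t_\cS=\Tr(\bm A_\sS^{-1}\Hb_\cS^H\Hb_\cS)$.

The sets $\cU(\cS)$ are nested and $\cS\subseteq\cU(\cS)$. So at most $2^\ell$ critical sets share a given value of $\ell$, and the weights $w_\cS=4^{-\ell(\cS)}$ sum to at most one. Apply Lemma~\ref{lplank} to the vectors $\bm b_\cS$ with these weights, and define $\Ph$ by $\bm a_N^H\Ph=\bm u$. By Lemma~\ref{lflat},
\[
\|\bm u\Hb_\cS\bm A_\sS^{-1/2}\|^2\ge|\bm u\bm b_\cS|^2\ge\frac{16^{-\ell}}{16}\cdot\frac{N\|\bm b_\cS\|_2^2}{16n^44^n}\ge\frac{Nt_\cS}{256\,\ell^5\,64^\ell}.
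\]
The terms of $x_\cS$ and $y_\cS$ that do not involve $\Hb$ coincide, so $y_\cS\ge x_\cS/(256\,\ell^5\,64^\ell)$. Finally, $256e\,\ell^6\le2^{10\ell}$ for all $\ell\ge1$. Together with \eqref{slack}, this gives $\log y_\cS\ge d(\cS)$.\done

\end{document}
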